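\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[bookmarksnumbered,colorlinks,plainpages]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\free}{\mathrm{free}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Expected Characteristic Polynomials and Free Models]
{The Fourth-Order Convex Order between Expected Characteristic
Polynomials and Free Models}
\author{Claude}
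\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zero distribution of the expected characteristic
polynomial of a Hermitian random matrix with independent centered
off-diagonal entries and deterministic diagonal is dominated, in the
$4$-convex order, by the law of its free model. This holds in every
dimension and for every variance profile, and extends to independent
columns with arbitrary covariances. It therefore covers matching
polynomials and mixed characteristic polynomials. The result is the
independent-entry counterpart of a conjecture of Hein\"avaara on finite
free convolution, which we prove when one summand has rank one. In the
other direction, we show that Gaussian matrices with rank-one
coefficients dominate their free models.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $p$ with only real zeros, let $\mu_p$ be the uniform
probability measure on its zeros, counted with multiplicity. The symbols
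$\ast$ and $\boxplus$ stand for classical and free additive convolution.
The finite free convolution of two monic polynomials of degree $d$ is
\[
    (p\boxplus_d q)(z)=\frac1{d!}\sum_{j=0}^d p^{(j)}(z)\,q^{(d-j)}(0).
\]
If $p,q$ are the characteristic polynomials of Hermitian matrices $A,B$
and $U$ is a Haar unitary, this equals $\E\det(z-A-UBU^*)$ and has only
real zeros \cite{MSS22}. We write $\mu_1\prec_4\mu_2$ when
$\int f\dd\mu_1\le\int f\dd\mu_2$ for all functions with convex second
derivative; see Subsection~\ref{subs:order}.

Hein\"avaara \cite{Hein26} proved that $\mu\boxplus\nu\prec_4\mu\ast\nu$
for compactly supported measures, and Kumar and Meka \cite{KM26} found a
matrix inequality that implies this. Soong \cite{Soo26a,Soo26b} showed
that free additive and multiplicative convolution preserve all
higher-order convex orders. Hein\"avaara's starting point was a comparison
on the other side of free convolution. He conjectured
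\cite[Section~5]{Hein26} that
\begin{equation}\label{eq:conj}
    \mu_{p\boxplus_d q}\prec_4\mu_p\boxplus\mu_q .
\end{equation}

The principle behind \eqref{eq:conj} is that the zeros of an expected
characteristic polynomial should be less spread out than the spectrum of
the corresponding free model, in every dimension and with no error term.
It is known for particular statistics. For the largest zero it is the
content of the bounds of Heilmann and Lieb \cite{HL72} for matching
polynomials, and of Marcus, Spielman and Srivastava for mixed
characteristic polynomials \cite{MSS15} and for $\boxplus_d$
\cite{MSS22}; see \cite{KSY26,Yu26} for recent refinements. Godsil's
tree-like walks \cite{God81} give it for the even moments of matching
polynomials, and Gurvits's inequality \cite{Gur08} can be read as a
version for the logarithm. To our knowledge, a comparison over all
$4$-convex functions has not been established for these families.

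We establish it for matrices with independent entries or columns. Let
$m,n\ge0$ and $N=m+n\ge1$. Fix a Hermitian $m\times m$ matrix $A$ and
real numbers $a_1,\ldots,a_n$. Let $x_j\in\C^m$ $(1\le j\le n)$ and
$w_{ij}\in\C$ $(1\le i<j\le n)$ be independent, centered and square
integrable, and put
\[
    \Sigma_j=\E\,x_jx_j^*,\qquad
    s_{ij}=s_{ji}=\E|w_{ij}|^2,\qquad s_{jj}=0 .
\]
Consider the random matrix
\begin{equation}\label{eq:model}
    X=\begin{pmatrix}A&V\\ V^*&W\end{pmatrix},
\end{equation}
where $V$ has columns $x_1,\ldots,x_n$, and $W$ is Hermitian with
diagonal entries $a_j$ and upper entries $w_{ij}$. The case $m=0$ is a
Wigner matrix with an arbitrary variance profile. The \emph{free law}
$\mu_X^{\free}$ is the probability measure with Cauchy transform
$N^{-1}(\Tr G+\sum_jg_j)$, where
\begin{equation}\label{eq:dyson}
    G^{-1}=z-A-\sum_jg_j\Sigma_j,\qquad
    g_j^{-1}=z-a_j-\Tr(\Sigma_jG)-\sum_is_{ij}g_i,
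\end{equation}
and $G$ and the $g_j$ vanish at infinity. It is the law of an
operator-valued semicircular element; see Subsection~\ref{subs:cauchy}.

\begin{theorem}\label{thm:main}
Let $X$ be as in \eqref{eq:model}. Then $p_X(z)=\E\det(z-X)$ has only
real zeros, and
\[
    \mu_{p_X}\prec_4\mu_X^{\free}.
\]
The fourth moments of the two measures differ by
\[
    \delta_X=\frac2N\Big(\sum_j\Tr\Sigma_j^2+\sum_{i<j}s_{ij}^2\Big).
\]
\end{theorem}

The reality of the zeros is classical, and the order relation is the new
assertion. Several things follow from it at once. All zeros lie in the
convex hull of the support of $\mu_X^{\free}$. For every $f\in C^4(\R)$,
\[
    \Big|\int f\dd\mu_X^{\free}-\int f\dd\mu_{p_X}\Big|
    \le\frac{\delta_X}{24}\,\|f^{(4)}\|_\infty ,
\]
with equality for $f(x)=x^4$. The free law is also the best bound of its
kind. Indeed, if every index is repeated $L$ times and the covariances
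are divided by $L$, then $\mu_X^{\free}$ stays the same while $\delta_X$
is divided by $L$.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The zero distribution of the matching polynomial of a finite
$\Delta$-regular graph is dominated in the order $\prec_4$ by the
centered semicircle law of variance $\Delta$.
\item Let $\Sigma_1,\ldots,\Sigma_n$ be positive semidefinite
$m\times m$ matrices with $\sum_j\Sigma_j=I$ and
$\Tr\Sigma_j=\varepsilon$. Let $\lambda_1,\ldots,\lambda_m$ be the zeros
of their mixed characteristic polynomial $\E\det(z-\sum_jx_jx_j^*)$, and
let $\pi_\varepsilon$ be the Marchenko--Pastur law with mean $1$ and
variance $\varepsilon$. If $x\mapsto f(x^2)$ is $4$-convex, then
\[
    \frac1m\sum_{i=1}^mf(\lambda_i)\le\int f\dd\pi_\varepsilon .
\]
\end{enumerate}
\end{corollary}

Part (ii) applies to $f(\lambda)=(\sqrt\lambda-t)_+^3$ for every
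$t\ge0$. The single value $t=1+\sqrt\varepsilon$ gives
$\lambda_i\le(1+\sqrt\varepsilon)^2$, the root bound used in \cite{MSS15}
to solve the Kadison--Singer problem.

We do not prove \eqref{eq:conj} for general $p$ and $q$. Our method gives
the following case, in every degree.

\begin{theorem}\label{thm:rankone}
The relation \eqref{eq:conj} holds for every monic real-rooted $p$ of
degree $d$ and every $q(z)=z^{d-1}(z-b)$ with $b\in\R$.
\end{theorem}

By \cite[Theorem~1.1]{Soo26a}, this iterates to any number of rank-one
summands. Our last result bounds a free law from above. It is a
comparison of Hein\"avaara's type with matrix coefficients.

\begin{theorem}\label{thm:gauss}
Let $B$ be a Hermitian $N\times N$ matrix and let
$h_1,\ldots,h_n\in\C^N$. Let $\xi_1,\ldots,\xi_n$ be independent standard
Gaussian variables and $S_1,\ldots,S_n$ free standard semicircular
elements. Then the law of $B\otimes1+\sum_ih_ih_i^*\otimes S_i$ is
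dominated in the order $\prec_4$ by the expected empirical spectral
distribution of $B+\sum_i\xi_ih_ih_i^*$.
\end{theorem}

For example, take the Anderson model with Gaussian potential on a finite
vertex-transitive graph. Its density of states dominates the free
convolution of the spectral distribution of the graph with the semicircle
law of the same variance as the potential. The estimates of
\cite{BBvH23} compare general Gaussian matrices with their free models up
to an error term. Theorem~\ref{thm:gauss} determines the sign of the
error for rank-one coefficients.

The proof of Theorem~\ref{thm:main} adds one row and column at a time, as
in \cite{HL72,Gur08,MSS15}. In the free model a row can be added
gradually, with a weight $t\in[0,1]$. We observe that the corresponding
step for the expected characteristic polynomial is exactly the tangent
line to this path at $t=0$. We then show that the path is convex for the
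order $\prec_4$: the second derivative of its logarithmic potential is,
up to sign, the square of a Cauchy transform times a Cauchy transform of
order two. To carry the inequality through the later steps, we use a
multivariable form of Soong's preservation theorem. The interpolation
along subordination functions and the averaging of products of Cauchy
transforms are taken from \cite{Soo26a}.

Section~\ref{sec:prel} reduces the order to a positivity property of
power series and recalls the Dyson equation. Section~\ref{sec:pot}
introduces the multivariable potentials. Section~\ref{sec:sub} constructs
the free step and proves its monotonicity and convexity.
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in
Section~\ref{sec:proof}, and the other two theorems in
Section~\ref{sec:other}.

\section{Preliminaries}\label{sec:prel}

\subsection{The fourth-order convex order}\label{subs:order}

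A function $f:\R\to\R$ is \emph{$4$-convex} if it is of class $C^2$ and
$f''$ is convex. The relation $\mu_1\prec_4\mu_2$ means that
$\int f\dd\mu_1\le\int f\dd\mu_2$ for every $4$-convex $f$ that is
integrable with respect to both measures. Put
$U^\mu(t)=\frac16\int(x-t)_+^3\dd\mu(x)$.

\begin{proposition}[{\cite[Theorem~3.2]{DLS98}}]\label{prop:DLS}
Two probability measures with finite third absolute moments satisfy
$\mu_1\prec_4\mu_2$ if and only if their first three moments agree and
$U^{\mu_1}\le U^{\mu_2}$ on $\R$.
\end{proposition}

\subsection{Cauchy transforms and the Dyson equation}\label{subs:cauchy}

We compute in the space $\Ff=z^{-1}\R[[z^{-1}]]$ of formal series.
Limits, integrals and expectations are taken coefficient by coefficient,
and a function analytic at infinity is identified with its expansion. For
$k\ge1$, let $\Cc_k\subset\Ff$ consist of the series
\[
    \int\frac{\dd M(s)}{(z-s)^k}
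    =\sum_{j\ge0}\binom{j+k-1}{j}z^{-j-k}\int s^j\dd M(s),
\]
where $M$ is a finite positive measure on $\R$ with all moments finite.
We call the series \emph{atomic} if $M$ can be chosen with finite
support.

\begin{lemma}\label{lem:cones}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Cc_k$ is a closed convex cone, stable under integration against
positive measures. Its atomic elements are dense.
\item $\Cc_k\,\Cc_l\subset\Cc_{k+l}$.
\item If $B$ is a Hermitian matrix, $h_i$ are vectors and $y_i\in\Cc_1$
are atomic, then $(z-B-\sum_iy_ih_ih_i^*)^{-1}$ is the upper left block
of the resolvent of a Hermitian matrix. In particular,
$(z-a-y)^{-1}\in\Cc_1$ for all $a\in\R$ and $y\in\Cc_1$.
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof.]
By Hamburger's theorem, a sequence is a moment sequence exactly when its
Hankel matrices are positive semidefinite. This condition survives limits
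and positive averages. Truncating and discretizing $M$ gives the density
statement in (i).

If $\theta$ has the Beta$(k,l)$ distribution, then
\[
    (z-s)^{-k}(z-s')^{-l}
    =\E\big(z-\theta s-(1-\theta)s'\big)^{-k-l},
\]
which proves (ii).

For (iii), write $y_i=\sum_\alpha r_{i\alpha}/(z-b_{i\alpha})$ with
$r_{i\alpha}\ge0$. Border $B$ by the columns $\sqrt{r_{i\alpha}}\,h_i$
and the diagonal entries $b_{i\alpha}$, and take a Schur complement. The
last statement is the $1\times1$ case, extended by density.
\end{proof}

We will meet several equations of the form $g=F(g)$. In each of them, the
coefficient of $z^{-j}$ in $F(g)$ is a polynomial in the earlier
coefficients of $g$ and in finitely many coefficients of the data. Such
an equation has a unique solution without constant term. The solution is
the limit of the iterates of $F$ started at $0$, and its coefficients are
polynomials in the data.

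Let $B_0,\ldots,B_r$ be Hermitian matrices of the same size, and let
$S_1,\ldots,S_r$ be free standard semicircular elements of a von Neumann
algebra with trace $\tau$. Put
\[
    \mathbf X=B_0\otimes1+\sum_{i\ge1}B_i\otimes S_i,\qquad
    \mathbf R=(z-\mathbf X)^{-1},\qquad
    \mathbf G=(\mathrm{id}\otimes\tau)(\mathbf R).
\]
Then $\mathbf G$ satisfies the Dyson equation (see \cite{HT05})
\begin{equation}\label{eq:mde}
    \mathbf G=\big(z-B_0-\eta(\mathbf G)\big)^{-1},\qquad
    \eta(Z)=\sum_{i\ge1}B_iZB_i .
\end{equation}
For positive semidefinite $C=\sum_\alpha c_\alpha c_\alpha^*$ and
$E=\sum_\beta e_\beta e_\beta^*$, the map
\[
    \eta_{C,E}(Z)=\Tr(EZ)\,C+\Tr(CZ)\,E
\]
is of the form $\eta$. One takes for the $B_i$ the matrices
$(K+K^*)/\sqrt2$ and $\mathrm i(K-K^*)/\sqrt2$ with
$K=c_\alpha e_\beta^*$.

In the setting of \eqref{eq:model}, let $E_k$ be the projection onto
coordinate $m+k$, and let
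\[
    \Gamma_k=\Sigma_k\oplus\diag(s_{1k},\ldots,s_{k-1,k},0,\ldots,0).
\]
For $B_0=\E X$ and $\eta=\sum_k\eta_{\Gamma_k,E_k}$, equation
\eqref{eq:mde} becomes \eqref{eq:dyson}, with
$\mathbf G=G\oplus\diag(g_1,\ldots,g_n)$. Thus $\mu_X^{\free}$ is the law
of the corresponding $\mathbf X$, and it has compact support.

For a probability measure $\mu$ with all moments finite, put
\[
    L_\mu=\int\log(1-x/z)\dd\mu(x)
    =-\sum_{j\ge1}\frac1{jz^j}\int x^j\dd\mu(x).
\]

\begin{lemma}\label{lem:criterion}
Let $\mu_1,\mu_2$ be probability measures that integrate
$e^{\varepsilon|x|}$ for some $\varepsilon>0$. If
$L_{\mu_1}-L_{\mu_2}\in\Cc_4$, then $\mu_1\prec_4\mu_2$.
\end{lemma}

\begin{proof}[\sc Proof.]
Let $M$ represent $L_{\mu_1}-L_{\mu_2}$. Comparing coefficients gives
\[
    \int f\dd(\mu_2-\mu_1)=\frac16\int f^{(4)}\dd M
\]
for every polynomial $f$. Hence the first three moments agree. Also
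$\int s^{2j}\dd M\le\int x^{2j+4}\dd\mu_2$, so $M$ has an exponential
moment. The Fourier transforms of the three measures are therefore
analytic in a strip, and their Taylor series show that
$\mu_2-\mu_1=M^{(4)}/6$ as distributions.

The continuous function $U=U^{\mu_2}-U^{\mu_1}$ also has fourth
derivative $\mu_2-\mu_1$. It tends to $0$ at $+\infty$, and also at
$-\infty$ because the first three moments agree. So the measure
$U(t)\dd t-M/6$ has a polynomial density, and its total variation on
$[-R,R]$ is $o(R)$. It must vanish. Thus $U\ge0$, and
Proposition~\ref{prop:DLS} applies.
\end{proof}

\section{Logarithmic potentials}\label{sec:pot}

Fix $X$ as in \eqref{eq:model}. We use variables
$y=(u_1,\ldots,u_n,v_1,\ldots,v_n)$ and put
\[
    Y(y)=\Big(\sum_ju_j\Sigma_j\Big)\oplus\diag(v_1,\ldots,v_n).
\]
Let $c_k\in[0,\infty)^{2n}$ be the vector with $u_k=1$, with
$v_i=s_{ik}$ for $i<k$, and with all other coordinates zero. Then
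$Y(c_k)=\Gamma_k$. Write $D_k=c_k\cdot\nabla_y$.

For $0\le k\le n$, let $P_k(z,y)$ be the expected determinant of the
leading $(m+k)\times(m+k)$ block of $z-X-Y(y)$. An empty determinant is
$1$. The polynomial $P_k$ is real and has total degree $m+k$. Its part of
top degree is the determinant of the same block of $z-Y(y)$. Moreover,
$P_n(z,0)=p_X(z)$. The next lemma is the usual argument of Heilmann and
Lieb \cite{HL72}.

\begin{lemma}\label{lem:stable}
For $1\le k\le n$,
\begin{equation}\label{eq:rec}
    P_k=(z-a_k-v_k)P_{k-1}+D_kP_{k-1}.
\end{equation}
No $P_k$ vanishes at a point where $\Im z>0$ and $\Im y_i\le0$ for all
$i$. In particular, $p_X$ has only real zeros.
\end{lemma}

\begin{proof}[\sc Proof.]
Let $M$ be the leading block of $z-X-Y(y)$ of size $m+k-1$, and let $x$
be the part of column $m+k$ of $X$ above the diagonal. The next leading
block has determinant
\[
    (z-a_k-v_k)\det M-x^*\adj(M)\,x .
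\]
The vector $x$ is independent of $M$, and $\E xx^*$ is the leading block
of $\Gamma_k$. Hence $\Tr(\adj(M)\,\E xx^*)=-D_k\det M$, and
\eqref{eq:rec} follows.

On the stated region $P_0$ is the determinant of a matrix with positive
definite imaginary part, so it does not vanish. Suppose the same holds
for $P_{k-1}$, and fix $(z,y)$ in the region. All zeros $\lambda_\alpha$
of $\lambda\mapsto P_{k-1}(z,y+\lambda c_k)$ lie in the open upper
half-plane. Therefore
$D_kP_{k-1}/P_{k-1}=-\sum_\alpha\lambda_\alpha^{-1}$ has nonnegative
imaginary part, and \eqref{eq:rec} gives $\Im(P_k/P_{k-1})\ge\Im z>0$.
\end{proof}

Let $\Ff[y]=z^{-1}\R[y][[z^{-1}]]$. Elements of $\Ff$ may be substituted
for the variables $y_i$. We call $\Phi\in\Ff[y]$ \emph{admissible} if
\[
    -(\partial_{y_i}\Phi)(y)\in\Cc_1
    \quad\text{for all $i$ and all }y\in\Cc_1^{2n}.
\]
Admissible series form a convex set. We write $\Phi\preceq\Psi$ if
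\[
    \Phi(y)-\Psi(y)\in\Cc_4\quad\text{for all }y\in\Cc_1^{2n}.
\]
This relation is transitive. The potentials of the matrix $X$ are
\[
    \Phi_k=\log\big(z^{-m-k}P_k\big)\in\Ff[y].
\]
They satisfy $\Phi_n(0)=NL_{\mu_{p_X}}$ and, by \eqref{eq:rec},
\begin{equation}\label{eq:euler}
    \Phi_k=\Phi_{k-1}+\log\frac{z-a_k-v_k+D_k\Phi_{k-1}}{z}.
\end{equation}
The coefficient of $z^{-j}$ in $\Phi_{k-1}$ has degree at most $j$ in
$y$, and its part of degree $j$ comes from the top-degree part of
$P_{k-1}$. This gives
\begin{equation}\label{eq:leading}
    -D_k^2\Phi_{k-1}=\Tr(\Gamma_k^2)\,z^{-2}+O(z^{-3}).
\end{equation}

Let $\lambda$ be one further variable. Let $\Dd\subset\Ff[\lambda]$ be
the coefficientwise closure of the set of series
\begin{equation}\label{eq:D}
    \phi(\lambda)=\kappa\Tr\big(\Sigma\,(z-H-\lambda\Sigma)^{-1}\big),
\end{equation}
where $\kappa>0$, $H$ is Hermitian and $\Sigma$ is positive semidefinite.
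Note that $\phi(0)\in\Cc_1$ for every $\phi\in\Dd$.

We need the following consequence of the Helton--Vinnikov theorem
\cite{HV07}, due to Borcea and Br\"and\'en \cite[Corollary~6.7]{BB10}. A
real polynomial in $(z,\lambda)$ of total degree $\ell$ that does not
vanish when $\Im z>0$ and $\Im\lambda>0$ equals
$\pm\det(zM_1+\lambda M_2+M_3)$, where the $M_i$ are Hermitian
$\ell\times\ell$ matrices and $M_1,M_2$ are positive semidefinite.

\begin{lemma}\label{lem:HV}
Let $0\le k\le n$, $y\in\Cc_1^{2n}$ and $c\in[0,\infty)^{2n}$. Then
$-\partial_\lambda\Phi_k(y+\lambda c)$ belongs to $\Dd$. In particular,
$\Phi_k$ is admissible.
\end{lemma}

\begin{proof}[\sc Proof.]
We may assume that $m+k\ge1$ and, by density, that the $y_i$ are atomic.
They are then real rational functions that vanish at infinity, have real
poles, and satisfy $\Im y_i(z)\le0$ for $\Im z>0$. Let $Q$ be their
monic least common denominator, and put
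\[
    \widetilde P(z,\lambda)=Q(z)^{m+k}P_k\big(z,y(z)+\lambda c\big).
\]
This is a real polynomial of total degree $\ell=(m+k)(1+\deg Q)$, and the
coefficient of $z^\ell$ is $1$. By Lemma~\ref{lem:stable}, the result
just quoted applies to $\widetilde P(z,-\lambda)$. The coefficient of
$z^\ell$ shows that the sign is $+$ and that $\det M_1=1$. Conjugating by
$M_1^{-1/2}$, we obtain
\[
    \widetilde P(z,\lambda)=\det(z-H-\lambda\Sigma)
\]
with $H$ Hermitian and $\Sigma$ positive semidefinite. The logarithmic
derivative in $\lambda$ gives \eqref{eq:D} with $\kappa=1$. For the last
statement, let $c$ be a coordinate vector and set $\lambda=0$.
\end{proof}

\section{Subordination and convexity}\label{sec:sub}

We now define the free counterpart of the step \eqref{eq:euler}. Let
$1\le k\le n$, $t\in[0,1]$ and $\Phi\in\Ff[y]$. Let $g\in\Ff[y]$ be the
solution of
\begin{equation}\label{eq:g}
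    g=\big(z-a_k-v_k+(D_k\Phi)(y+tgc_k)\big)^{-1}.
\end{equation}
Then $zg\in1+\Ff[y]$, and we define an element of $\Ff[y]$ by
\begin{equation}\label{eq:T}
    (T_k^t\Phi)(y)
    =\Phi(y+tgc_k)+t\big[(z-a_k-v_k)g-1-\log(zg)\big].
\end{equation}
We write $T_k=T_k^1$. The map $y\mapsto y+tgc_k$ plays the role of a
subordination function.

By \eqref{eq:g}, the right side of \eqref{eq:T} is stationary in $g$. So
its derivative with respect to any parameter may be computed with $g$
held fixed. This gives
\begin{equation}\label{eq:dt}
    \partial_tT_k^t\Phi=-\log(zg),
\end{equation}
and, for $t=1$,
\begin{equation}\label{eq:grad}
\begin{aligned}
    (\partial_{u_i}T_k\Phi)(y)&=(\partial_{u_i}\Phi)(y+gc_k),\\
    (\partial_{v_i}T_k\Phi)(y)&=(\partial_{v_i}\Phi)(y+gc_k)
        -\mathbf 1_{\{i=k\}}\,g,\\
    (\partial_zT_k\Phi)(y)&=(\partial_z\Phi)(y+gc_k)+g-z^{-1}.
\end{aligned}
\end{equation}

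\begin{lemma}\label{lem:mono}
Let $\Phi$ and $\Psi$ be admissible. Then $T_k\Phi$ is admissible, and
$\Phi\preceq\Psi$ implies $T_k\Phi\preceq T_k\Psi$. If
$\Phi-\Psi=\gamma z^{-4}+O(z^{-5})$ for a real constant $\gamma$, then
the same holds for $T_k\Phi-T_k\Psi$.
\end{lemma}

\begin{proof}[\sc Proof.]
Let $y\in\Cc_1^{2n}$. If $g\in\Cc_1$, then $y+gc_k\in\Cc_1^{2n}$, and so
\[
    v_k-(D_k\Phi)(y+gc_k)\in\Cc_1 .
\]
By Lemma~\ref{lem:cones}(iii), the right side of \eqref{eq:g} with $t=1$
maps $\Cc_1$ into itself. Iterating from $0$ shows that the solution $g$
lies in $\Cc_1$. The first two lines of \eqref{eq:grad} now show that
$T_k\Phi$ is admissible.

For $r\in[0,1]$, the series $\Psi_r=r\Phi+(1-r)\Psi$ is admissible. Let
$g_r\in\Cc_1$ be the corresponding solution of \eqref{eq:g}.
Differentiating \eqref{eq:T} in $r$ and integrating, we find
\[
    (T_k\Phi-T_k\Psi)(y)=\int_0^1(\Phi-\Psi)(y+g_rc_k)\dd r .
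\]
If $\Phi\preceq\Psi$, the integrand lies in $\Cc_4$, and so does the
integral. The formula is also an identity in $\Ff[y]$, which gives the
last statement.
\end{proof}

The next lemma is the source of the convexity in $t$.

\begin{lemma}\label{lem:hess}
Let $\phi\in\Dd$ and $t\ge0$, and let $\zeta=z-a-v$ with $a\in\R$ and
$v\in\Cc_1$. Let $g\in\Ff$ solve $g=(\zeta-\phi(tg))^{-1}$, and put
$J=(\partial_\lambda\phi)(tg)$. Then
\[
    g\in\Cc_1,\qquad
    \frac{J}{1-tg^2J}\in\Cc_2,\qquad
    \frac{g^2J}{1-tg^2J}\in\Cc_4 .
\]
\end{lemma}

\begin{proof}[\sc Proof.]
The third statement follows from the first two by
Lemma~\ref{lem:cones}(ii). All the series depend continuously on
$(\phi,v,t)$. We may therefore assume that $\phi$ is given by
\eqref{eq:D}, that $v$ is atomic, and that $t/\kappa=\beta/\alpha$ for
positive integers $\alpha,\beta$. The construction in
Lemma~\ref{lem:cones}(iii) gives a Hermitian matrix $K$ and a unit vector
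$e$ such that
\[
    e^*(z-K-\psi ee^*)^{-1}e=(\zeta-\psi)^{-1}
    \quad\text{for all }\psi\in\Ff .
\]

For real $\lambda$, put
\begin{gather*}
    B_0=\big((H+\lambda\Sigma)\otimes I_\alpha\big)
        \oplus(K\otimes I_\beta),\\
    C=(\Sigma\otimes I_\alpha)\oplus0,\qquad
    E=0\oplus\frac\kappa\alpha(ee^*\otimes I_\beta).
\end{gather*}
Let $\mathbf X$, $\mathbf R$ and $\mathbf G$ be as in \eqref{eq:mde},
with this $B_0$ and with $\eta=\eta_{C,E}$. Define
\[
    g_\lambda=t^{-1}\Tr(E\mathbf G),\qquad
    \psi_\lambda=\frac\kappa\alpha\Tr(C\mathbf G).
\]
By \eqref{eq:mde}, the matrix $\mathbf G$ is block diagonal, with blocks
\[
    \big(z-H-(\lambda+tg_\lambda)\Sigma\big)^{-1}\otimes I_\alpha
    \quad\text{and}\quad
    (z-K-\psi_\lambda ee^*)^{-1}\otimes I_\beta .
\]
Consequently,
\begin{equation}\label{eq:psi}
    \psi_\lambda=\phi(\lambda+tg_\lambda),\qquad
    g_\lambda=(\zeta-\psi_\lambda)^{-1}.
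\end{equation}
By uniqueness $g=g_0$. This lies in $\Cc_1$ because $E$ is positive
semidefinite.

Let $\psi'$ be the derivative of $\psi_\lambda$ at $\lambda=0$. From
\eqref{eq:psi} we get $\psi'=J(1+tg^2\psi')$, so $\psi'=J/(1-tg^2J)$. On
the other hand, $\partial_\lambda\mathbf X=C\otimes1$. Writing $C$ for
$C\otimes1$, we thus have
\[
    \psi'=\frac\kappa\alpha(\Tr\otimes\tau)(C\mathbf RC\mathbf R).
\]
Approximate $\mathbf X$ in norm by finite sums $\sum_ib_i\Pi_i$, where
the $b_i$ are real and the $\Pi_i$ are spectral projections with sum $1$.
For such a sum the trace equals
\[
    \sum_{i,j}\frac{(\Tr\otimes\tau)(\Pi_iC\Pi_jC\Pi_i)}{(z-b_i)(z-b_j)} .
\]
The numerators are nonnegative, so Lemma~\ref{lem:cones} gives
$\psi'\in\Cc_2$.
\end{proof}

\begin{proposition}\label{prop:step}
For $1\le k\le n$ we have $\Phi_k\preceq T_k\Phi_{k-1}$, and
\[
    \Phi_k-T_k\Phi_{k-1}=\tfrac12\Tr(\Gamma_k^2)\,z^{-4}+O(z^{-5}).
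\]
\end{proposition}

\begin{proof}[\sc Proof.]
Let $F(t)=T_k^t\Phi_{k-1}$. Let $g_t$ be the corresponding solution of
\eqref{eq:g}, and put $J_t=-(D_k^2\Phi_{k-1})(y+tg_tc_k)$. By
\eqref{eq:dt} and \eqref{eq:euler},
\[
    F(0)+F'(0)=\Phi_{k-1}-\log(zg_0)=\Phi_k .
\]
Differentiating \eqref{eq:g} gives
$\partial_tg_t=g_t^2J_t(g_t+t\,\partial_tg_t)$. Hence
\[
    F''(t)=-\frac{\partial_tg_t}{g_t}=-\frac{g_t^2J_t}{1-tg_t^2J_t},
\]
and Taylor's formula yields
\begin{equation}\label{eq:remainder}
    \Phi_k-T_k\Phi_{k-1}
    =\int_0^1(1-t)\,\frac{g_t^2J_t}{1-tg_t^2J_t}\dd t .
\end{equation}
The leading term follows from \eqref{eq:leading}. Now let
$y\in\Cc_1^{2n}$. By Lemma~\ref{lem:HV}, the series
$\phi(\lambda)=-(D_k\Phi_{k-1})(y+\lambda c_k)$ lies in $\Dd$.
Lemma~\ref{lem:hess}, applied with $\zeta=z-a_k-v_k$, shows that the
integrand in \eqref{eq:remainder} lies in $\Cc_4$.
\end{proof}

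\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\Lambda_0=\Phi_0$ and $\Lambda_k=T_k\Lambda_{k-1}$. These series are
admissible by Lemmas~\ref{lem:HV} and~\ref{lem:mono}. If
$\Phi_{k-1}\preceq\Lambda_{k-1}$, then Proposition~\ref{prop:step} and
Lemma~\ref{lem:mono} give
\[
    \Phi_k\preceq T_k\Phi_{k-1}\preceq T_k\Lambda_{k-1}=\Lambda_k .
\]
By induction $\Phi_n\preceq\Lambda_n$. The same two results track the
leading term:
\begin{equation}\label{eq:gap}
    \Phi_n-\Lambda_n
    =\frac12\sum_k\Tr(\Gamma_k^2)\,z^{-4}+O(z^{-5})
    =\frac{N\delta_X}{4z^4}+O(z^{-5}).
\end{equation}

\medskip
\noindent\textbf{Claim.} $\Lambda_n(0)=NL_{\mu_X^{\free}}$.

\begin{proof}[\sc Proof of the claim]
Start from $y^{(n)}=0$. For $k=n,\ldots,1$, let $g_k$ be the solution of
\eqref{eq:g} with $t=1$, $\Phi=\Lambda_{k-1}$ and $y=y^{(k)}$, and put
$y^{(k-1)}=y^{(k)}+g_kc_k$. Then $y^{(k)}=\sum_{j>k}g_jc_j$. The
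$v_k$-coordinate of $y^{(k)}$ is $\sum_{j>k}s_{kj}g_j$, and the
$u_j$-coordinate of $y^{(0)}$ is $g_j$. Put
$G=(z-A-\sum_jg_j\Sigma_j)^{-1}$. Since $\Lambda_0$ does not depend on
the $v_i$, repeated use of \eqref{eq:grad} gives
\begin{gather*}
    (\partial_{u_j}\Lambda_k)(y^{(k)})
    =(\partial_{u_j}\Lambda_0)(y^{(0)})=-\Tr(\Sigma_jG),\\
    (\partial_{v_i}\Lambda_k)(y^{(k)})=-g_i\qquad(i\le k).
\end{gather*}
The equation that defines $g_k$ therefore reads
\[
    g_k^{-1}=z-a_k-\sum_{j>k}s_{kj}g_j-\Tr(\Sigma_kG)
             -\sum_{i<k}s_{ik}g_i .
\]
Thus $(G,g_1,\ldots,g_n)$ is the solution of \eqref{eq:dyson}. The last
line of \eqref{eq:grad} gives
\[
    \partial_z\Lambda_n(0)=\Tr G+\sum_kg_k-\frac Nz
    =N\,\partial_zL_{\mu_X^{\free}} .
\]
Neither series has a constant term, so they are equal.
\end{proof}

Setting $y=0$ in $\Phi_n\preceq\Lambda_n$, we obtain
$L_{\mu_{p_X}}-L_{\mu_X^{\free}}\in\Cc_4$. Lemma~\ref{lem:criterion}
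gives $\mu_{p_X}\prec_4\mu_X^{\free}$, and \eqref{eq:gap} gives the
difference of the fourth moments.\qed

\begin{proof}[\sc Proof of Corollary~\ref{cor:main}]
For (i), take $m=0$ and $a_j=0$, and let $w_{ij}$ be independent uniform
signs on the edges and zero elsewhere. Then $p_X$ is the matching
polynomial \cite{GG81}. The solution of \eqref{eq:dyson} is $g_j=g$ with
$g^{-1}=z-\Delta g$, which is the Cauchy transform of the semicircle law
of variance $\Delta$.

For (ii), take $A=0$ and $W=0$, and let $x_j$ be centered with covariance
$\Sigma_j$. Then $p_X(z)=z^{n-m}\prod_i(z^2-\lambda_i)$. The solution of
\eqref{eq:dyson} is $G=\gamma I$ and $g_j=g$, where $\gamma^{-1}=z-g$ and
$g^{-1}=z-\varepsilon\gamma$. These equations say that $\gamma(z)/z$ is
the Cauchy transform of $\pi_\varepsilon$ at $z^2$. Since
$n\varepsilon=m$, they also give $ng=m\gamma+(n-m)/z$. Under the map
$x\mapsto x^2$, the measures $N\mu_{p_X}$ and $N\mu_X^{\free}$ therefore
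become
\[
    2\sum_i\delta_{\lambda_i}+(n-m)\delta_0
    \quad\text{and}\quad
    2m\,\pi_\varepsilon+(n-m)\delta_0 .
\]
Now apply Theorem~\ref{thm:main} to $x\mapsto f(x^2)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:rankone} and~\ref{thm:gauss}}
\label{sec:other}

\begin{proof}[\sc Proof of Theorem~\ref{thm:rankone}]
Let $\mu=\mu_p$, with mean $a$ and Cauchy transform $G_\mu$. Partial
fractions give
\[
    \frac1{G_\mu(z)}=z-a-\int\frac{\dd\rho(s)}{z-s}
\]
for a finitely supported positive measure $\rho$. Let
$\nu_t=(1-t)\delta_0+t\delta_b$, so that $\mu_q=\nu_{1/d}$, and put
$F(t)=L_{\mu\boxplus\nu_t}$. By \cite[Theorem~4.1]{BB07}, there are
subordination functions $\omega_1,\omega_2$ with
\begin{equation}\label{eq:subord}
    G_{\mu\boxplus\nu_t}(z)=G_\mu(\omega_1)=G_{\nu_t}(\omega_2)
    =(\omega_1+\omega_2-z)^{-1}.
\end{equation}
The measures have compact support, so each $\omega_i-z$ is analytic at
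infinity. With $\theta=t(1-t)b^2$ and $g=(\omega_2-(1-t)b)^{-1}$,
equation \eqref{eq:subord} gives
\begin{equation}\label{eq:omega}
    \omega_1=z-tb\,\omega_2g=z-tb-\theta g,\qquad
    \omega_2=z-a-\int\frac{\dd\rho(s)}{\omega_1-s}.
\end{equation}
Thus $g=(\zeta-\phi(\theta g))^{-1}$, where
\[
    \zeta=z-a-(1-t)b,\qquad
    \phi(\lambda)=\int\frac{\dd\rho(s)}{z-tb-s-\lambda}.
\]
If the weights of $\rho$ are rational and $\rho\ne0$, then $\phi$ has the
form \eqref{eq:D} with $\Sigma=I$. By approximation, $\phi\in\Dd$ in
general. Put
$J=(\partial_\lambda\phi)(\theta g)=\int(\omega_1-s)^{-2}\dd\rho(s)$.

We have
\[
    F(t)=\int\log\frac{\omega_1-x}{z}\dd\mu(x)
        +\int\log\frac{\omega_2-x}{z}\dd\nu_t(x)
        -\log\frac{\omega_1+\omega_2-z}{z}.
\]
Indeed, by \eqref{eq:subord} the right side is stationary in $\omega_1$
and $\omega_2$. Its derivative in $z$ is therefore
$G_{\mu\boxplus\nu_t}-z^{-1}$, and it has no constant term. Stationarity
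also gives $F'(t)=\log(1-b/\omega_2)$. At $t=0$ we have
$\omega_2=1/G_\mu$. Since $p\boxplus_dq=p-\frac bd\,p'=p\,(1-bG_\mu)$, it
follows that
\[
    L_{\mu_{p\boxplus_dq}}=F(0)+\frac1d\,F'(0).
\]
Differentiating \eqref{eq:omega} in $t$, we find
\[
    \partial_t\omega_1
    =-b\,\omega_2(\omega_2-b)g^2+\theta g^2\,\partial_t\omega_2,
    \qquad
    \partial_t\omega_2=J\,\partial_t\omega_1 .
\]
Hence
\[
    -F''(t)=-\frac{b\,\partial_t\omega_2}{\omega_2(\omega_2-b)}
    =b^2\,\frac{g^2J}{1-\theta g^2J},
\]
which lies in $\Cc_4$ by Lemma~\ref{lem:hess}. Taylor's formula now gives
\[
    L_{\mu_{p\boxplus_dq}}-L_{\mu_p\boxplus\mu_q}
    =-\int_0^{1/d}\Big(\frac1d-t\Big)F''(t)\dd t\in\Cc_4 ,
\]
and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm:gauss}]
In this proof $y=(y_1,\ldots,y_n)$. Put
\[
    R(y)=\Big(z-B-\sum_iy_ih_ih_i^*\Big)^{-1},\qquad
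    R_{ij}=h_i^*Rh_j,\qquad
    \Phi=-\log\det(zR).
\]
Then $\partial_i\Phi=-R_{ii}$ and $\partial_jR_{ii}=R_{ij}R_{ji}$. Let
$y$ and $y'$ have coordinates in $\R+\Cc_1$. We claim that
\begin{equation}\label{eq:schur}
    R_{ii}(y)\in\Cc_1,\qquad
    \sum_{i,j}(R_{ij}R_{ji})(y)\,(R_{ij}R_{ji})(y')\in\Cc_4 .
\end{equation}
We may absorb the real parts into $B$ and assume that the remaining parts
are atomic. By Lemma~\ref{lem:cones}(iii) and the spectral theorem,
\[
    R_{ij}(y)=\sum_\alpha
    \frac{\psi_\alpha(i)\overline{\psi_\alpha(j)}}{z-b_\alpha}
\]
for some vectors $\psi_\alpha\in\C^n$ and real numbers $b_\alpha$. This
proves the first half of \eqref{eq:schur}. With primes marking the
corresponding objects for $y'$, the sum in \eqref{eq:schur} equals
\[
    \sum_{\alpha,\beta,\gamma,\delta}
    \frac{\big|\sum_i\psi_\alpha(i)\overline{\psi_\beta(i)}\,
          \psi'_\gamma(i)\overline{\psi'_\delta(i)}\big|^2}
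         {(z-b_\alpha)(z-b_\beta)(z-b'_\gamma)(z-b'_\delta)} .
\]
The second half follows from Lemma~\ref{lem:cones}(ii).

For $t\in[0,1]$, put $\Psi_t(y)=\E\,\Phi(y+\sqrt t\,\xi)$. Then
$\partial_t\Psi_t=\frac12\sum_i\partial_i^2\Psi_t$. Let $g\in\Ff^n$ solve
$g=-\nabla\Psi_t((1-t)g)$. Iterating from $0$ and using \eqref{eq:schur},
we see that $g\in\Cc_1^n$. Define
\[
    F(t)=\Psi_t\big((1-t)g\big)+\frac{1-t}2\sum_ig_i^2 .
\]
This expression is stationary in $g$.

Let $\mu_1$ and $\mu_2$ be the free and the Gaussian law in the theorem.
Clearly $F(1)=NL_{\mu_2}$. For $t=0$, the matrix $R(g)$ solves
\eqref{eq:mde} with $B_0=B$ and $B_i=h_ih_i^*$, and
$\partial_zF(0)=\Tr R(g)-N/z$. Hence $F(0)=NL_{\mu_1}$.

Put $Z_i(\xi)=R_{ii}((1-t)g+\sqrt t\,\xi)$, so that $g_i=\E Z_i$. Since
$\partial_i^2\Phi=-R_{ii}^2$,
\[
    F'(t)=-\frac12\sum_i\E Z_i^2+\sum_ig_i^2-\frac12\sum_ig_i^2
    =-\frac12\sum_i\big(\E Z_i^2-(\E Z_i)^2\big).
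\]
Let $\xi'$ be an independent copy of $\xi$, and let
$\xi^r=r\xi+\sqrt{1-r^2}\,\xi'$. The coefficients of $Z_i$ are
polynomials in $\xi$, so the Gaussian covariance identity gives
\[
    \sum_i\big(\E Z_i^2-(\E Z_i)^2\big)
    =\int_0^1\E\sum_{i,j}\partial_jZ_i(\xi)\,\partial_jZ_i(\xi^r)\dd r .
\]
Here $\partial_jZ_i=\sqrt t\,R_{ij}R_{ji}$, so the right side lies in
$\Cc_4$ by \eqref{eq:schur}. Therefore
$N(L_{\mu_1}-L_{\mu_2})=F(0)-F(1)\in\Cc_4$. The measure $\mu_1$ has
compact support and $\mu_2$ has Gaussian tails, so
Lemma~\ref{lem:criterion} gives $\mu_1\prec_4\mu_2$.
\end{proof}

\end{document}
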